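\documentclass[a4paper,reqno,12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,geometry}

\DeclareMathOperator*{\osc}{osc}
\newcommand{\M}{\mathcal M}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\title[Harnack inequality and blow-up profile for the $n$-Liouville equation]{A short proof of the optimal Harnack inequality and of the blow-up profile for the $n$-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give short proofs of two theorems of Esposito and Lucia on the equation $-\Delta_n u=h(x)e^u$ in $\Omega\subset\mathbb R^n$: the optimal inequality $\max_K u+(n-1)\inf_\Omega u\le C$, and the approximation of blowing-up solutions by a single bubble up to a bounded error. The first is obtained from the isoperimetric inequality, Serrin's Harnack inequality and one test function. Its proof needs no bound on $\int_\Omega e^u$ or on the boundary oscillation of $u$, which answers a question of those authors. The second follows from the first and the Pohozaev identity.
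\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\mathbb R^n$, $n\ge2$, and fix $0<a\le b$. This paper deals with the $n$-Liouville equation
\begin{equation}\label{eq}
 -\Delta_n u=h(x)e^u \quad\hbox{in }\Omega,\qquad a\le h\le b,
\end{equation}
where $\Delta_n u={\rm div}(|\nabla u|^{n-2}\nabla u)$. Weak solutions are of class $C^1$ in $\Omega$ by \cite{Dib,Ser,Tol}. With $\omega_n$ the volume of the unit ball, we use throughout the constants
$$
 \sigma:=n\omega_n,\qquad \gamma:=\frac{n^2}{n-1},\qquad c_n:=n\gamma^{n-1},\qquad \M:=c_n\omega_n=\sigma\gamma^{n-1}.
$$
For constant $h$, the model solutions are the bubbles
\begin{equation}\label{bubble}
 U_{\mu,x_0,h}(x)=-n\log\mu-n\log\Big(1+\Big(\frac h{c_n}\Big)^{\frac1{n-1}}\Big(\frac{|x-x_0|}{\mu}\Big)^{\frac n{n-1}}\Big),\qquad \mu>0 .
\end{equation}
They behave like $-\gamma\log|x|$ at infinity, and their mass $\int_{\mathbb R^n}he^U$ equals $\M$. Esposito \cite{Esp} proved that there are no other entire solutions of finite mass. The question is how accurately \eqref{bubble} describes a solution of \eqref{eq} which is large at some point.

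\subsection{The planar case}

For $n=2$, Brezis and Merle \cite{BM} showed that non-compact sequences of solutions with bounded mass concentrate at isolated points. Shafrir \cite{Sh} proved the inequality $\max_Ku+C_1\inf_\Omega u\le C_2$ for compact $K\subset\Omega$, on which the mass quantization of Li and Shafrir \cite{LS} is based. The best value $C_1=1$ was reached by Brezis, Li and Shafrir \cite{BLS} for Lipschitz weights, and by Chen and Lin \cite{CL} for weights with a logarithmic modulus of continuity. Under a bound on the boundary oscillation, Y.Y.~Li \cite{Li} proved by moving planes that a blowing-up sequence differs from one bubble by a bounded function. A proof through the Pohozaev identity was given in \cite{BCLT}.

\subsection{The blow-up profile in dimension $n$}

The concentration alternative was extended to $n\ge3$ by Aguilar and Peral \cite{AP}, and the concentrating masses were determined in \cite{EM,EL1}. Recently Esposito and Lucia \cite[Theorem 1.2]{EL2} obtained the analogue of Li's estimate. We prove it in the following form.

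\begin{thm}\label{thm:profile}
Let $\overline{B_2(p)}\subset\Omega$, and let $u_k\in C(\overline\Omega)$ solve \eqref{eq} with weights $h_k$ such that
\begin{equation}\label{hyp}
 \sup_k\Big(\|\nabla h_k\|_{L^\infty(\Omega)}+\int_\Omega e^{u_k}+\osc_{\partial\Omega}u_k\Big)<\infty .
\end{equation}
Assume that $u_k(x_k)=\max_{\overline{B_2(p)}}u_k\to\infty$ with $x_k\to p$, and that the $u_k$ are uniformly bounded from above on each compact subset of $\overline{B_2(p)}\setminus\{p\}$. Then, with $\mu_k:=e^{-u_k(x_k)/n}$ and $C$ independent of $k$,
\begin{equation}\label{profile}
 |u_k-U_{\mu_k,x_k,h_k(x_k)}|\le C\quad\hbox{in }B_1(p).
\end{equation}
\end{thm}

In \cite{EL2} the weights are also assumed to converge to some $h$, and \eqref{profile} is written with $h(p)$ in place of $h_k(x_k)$. This makes no difference, since moving that parameter within $[a,b]$ changes \eqref{bubble} by a bounded amount.

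\subsection{The optimal $\sup+\inf$ inequality}

Let $\Lambda^{\rm Log}_{a,b}$ be the set of weights $a\le h\le b$ such that
$$
 |h(x)-h(y)|\le\frac{b}{\big|\log|x-y|\big|}\qquad\hbox{whenever }0<|x-y|<1 .
$$

\begin{thm}\label{thm:supinf}
For each compact set $K\subset\Omega$ there is a constant $C$, depending only on $n,a,b$ and ${\rm dist}(K,\partial\Omega)$, such that
\begin{equation}\label{supinf}
 \max_Ku+(n-1)\inf_\Omega u\le C
\end{equation}
for every solution $u$ of \eqref{eq} with $h\in\Lambda^{\rm Log}_{a,b}$.
\end{thm}

The bubbles show that the coefficient $n-1$ cannot be lowered. With any larger coefficient, the inequality was proved in \cite{EL1}. In \cite[Theorem 1.3]{EL2} it is proved with the coefficient $n-1$ and a constant which also depends on upper bounds for $\int_\Omega e^u$ and $\osc_{\partial\Omega}u$. Removing these two bounds is posed there as an open problem. Theorem~\ref{thm:supinf} contains that result and solves the problem.

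\medskip

The proofs in \cite{EL2} go through BMO estimates, a nonlinear spherical average, and an expansion of the solution in each neck between collapsing peaks. They also rely on \cite{Esp,EL1,EM}. We use none of these results. Our argument rests on two observations.

First, \eqref{supinf} only needs a lower bound on the mass around one well-chosen point. The isoperimetric inequality gives such a bound at every radius, and Picone's inequality with a truncated logarithm turns it into \eqref{supinf} with the sharp coefficient. Other peaks only add mass, so they never have to be located.

Second, \eqref{profile} then only needs an upper bound on the mass. We get it by comparing two estimates of the energy $\int|\nabla u|^n$ in an annulus: one from above, by testing the equation, and one from below, by the Pohozaev identity and Young's inequality. No asymptotics for $\nabla u$ are required.

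\medskip

The ingredients have the following origins. Combining an isoperimetric bound on the mass with a potential estimate is the plan of \cite{Sh,CL} in the plane. The level set method is Talenti's \cite{Ta}. Lemma~\ref{lm:level}(b) is a form of the Brezis--Merle estimate \cite{BM,AP}, and Lemma~\ref{lm:level}(c) is the $n$-dimensional version of an inequality of Bandle and Suzuki \cite{Ba,Su}. A related differential inequality is used in \cite[Section 9]{EL2}. Picone's inequality for the $p$-Laplacian is in \cite{AH}. Catino, Monticelli and Roncoroni \cite{CMR} use the same test function, together with an isoperimetric inequality, to study entire solutions on manifolds. Selecting a point by maximizing a weighted function is a device usually attributed to Schoen. The idea of integrating the Pohozaev identity over a long range of radii, in order to gain a factor $1/|\log\mu_k|$, is taken from \cite[Section 6]{EL2}.

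Section~\ref{sec:apriori} contains the basic estimates and Section~\ref{sec:mass} the lower bound on the mass. Theorems~\ref{thm:supinf} and~\ref{thm:profile} are proved in Sections~\ref{sec:supinf} and~\ref{sec:profile}. We write $B_r=B_r(0)$ and $\log^+=\max\{\log,0\}$.

\section{A priori estimates}\label{sec:apriori}

\subsection{Harnack and Picone inequalities}

Besides the weak comparison principle, we need Serrin's Harnack inequality \cite[Theorems 6 and 7]{Ser}: there is $C_H=C_H(n)\ge1$ such that, if $w\ge0$ is a weak solution of $-\Delta_nw=g$ in $B_{2r}(y)$ with $g$ bounded, then
\begin{equation}\label{harnack}
 \sup_{B_r(y)}w\le C_H\Big(\inf_{B_r(y)}w+\big(r^n\|g\|_{L^\infty(B_{2r}(y))}\big)^{\frac1{n-1}}\Big).
\end{equation}

Next, let $v\in C^1$ be a positive solution of $-\Delta_nv=f$ in an open set, and let $\varphi\ge0$ be Lipschitz with compact support there. Testing with $\varphi^nv^{1-n}$ and using Young's inequality gives Picone's inequality
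\begin{equation}\label{picone}
 \int\frac{f\varphi^n}{v^{n-1}}\le\int\Big\{n\Big(\frac{\varphi|\nabla v|}{v}\Big)^{n-1}|\nabla\varphi|-(n-1)\Big(\frac{\varphi|\nabla v|}{v}\Big)^n\Big\}\le\int|\nabla\varphi|^n .
\end{equation}

\subsection{Level set estimates}

\begin{lm}\label{lm:level}
Let $u\in C(\overline G)$ solve \eqref{eq} in a bounded open set $G$, and set
$$
 s:=\max_{\partial G}u,\qquad T:=\max_{\overline G}u,\qquad m:=\int_Ghe^u,\qquad \beta:=\Big(\frac m\sigma\Big)^{\frac1{n-1}} .
$$
Then the following hold.
\begin{enumerate}\itemsep=6pt
\item[{\rm\bf(a)}] $\displaystyle\int_{G\cap\{s<u<t\}}|\nabla u|^n\le m(t-s)$ for every $t>s$.
\item[{\rm\bf(b)}] $\displaystyle\inf_Bu\le s+\frac\beta n\log\frac{|G|}{|B|}$ for every ball $B\subset G$.
\item[{\rm\bf(c)}] $\displaystyle\big(\sup_Gh\big)\int_Ge^u\ge\M\big(1-e^{\frac{s-T}n}\big)^{n-1}$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume $T>s$. For $t\ge s$ let $G_t:=\{x\in G:u(x)>t\}$, and put
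$$
 V(t):=|G_t|,\qquad E(t):=\int_{G_t}e^u,\qquad m_t:=\int_{G_t}he^u .
$$
If $s<t<t'$, then $G_t\Subset G$, and testing the equation with $\min\{(u-t)_+,t'-t\}$ gives
\begin{equation}\label{slab}
 \int_{\{t<u<t'\}}|\nabla u|^n\le m_t(t'-t).
\end{equation}
Letting $t\downarrow s$ proves (a). By the isoperimetric inequality, the coarea formula, H\"older's inequality and \eqref{slab},
$$
 n\omega_n^{\frac1n}\int_t^{t'}V^{\frac{n-1}n}\le\int_{\{t<u<t'\}}|\nabla u|\le\big(m_t(t'-t)\big)^{\frac1n}\big(V(t)-V(t')\big)^{\frac{n-1}n}.
$$
Divide by $t'-t$ and let $t'\downarrow t$ to obtain
\begin{equation}\label{talenti}
 nV\le\Big(\frac{m_t}\sigma\Big)^{\frac1{n-1}}(-V')\qquad\hbox{for a.e. }t\in(s,T).
\end{equation}
Below we integrate derivatives of monotone functions only, through the inequality $\int_t^{t'}|g'|\le|g(t')-g(t)|$. Thus absolute continuity is not needed.

\medskip

{\bf Proof of (b):} By \eqref{talenti} we have $(-\log V)'\ge n/\beta$, so $V(t)\le|G|e^{-n(t-s)/\beta}$. If $s\le t<\inf_Bu$, then $V(t)\ge|B|$, and (b) follows.

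\medskip

{\bf Proof of (c):} Set $y:=\big(\sigma^{-1}E\sup_Gh\big)^{\frac1{n-1}}$. Since $m_t\le E\sup_Gh$ and $E'=e^tV'$ a.e., \eqref{talenti} gives
\begin{equation}\label{ode}
 ne^tV\le-yE'=-\frac{n-1}n(yE)'=-(n-1)Ey' .
\end{equation}
By Fubini's theorem $\int_t^Te^\tau V(\tau)\,d\tau=E(t)-e^tV(t)$. Integrating \eqref{ode} over $(t,T)$ therefore yields $E-e^tV\le yE/\gamma$. Inserting this lower bound for $e^tV$ back into \eqref{ode}, we find
$$
 -y'\ge\frac n{n-1}\Big(1-\frac y\gamma\Big)=\frac{\gamma-y}n\qquad\hbox{a.e. in }(s,T).
$$
If $y(s)<\gamma$, then $\log(\gamma-y)$ is nondecreasing on $[s,T]$, has derivative at least $1/n$ a.e., and equals $\log\gamma$ at $T$. Hence $y(s)\ge\gamma(1-e^{(s-T)/n})$. This is also true if $y(s)\ge\gamma$, and it implies (c).
\end{proof}

\section{Lower bound for the mass of a peak}\label{sec:mass}

To use Lemma~\ref{lm:level}(c) we need a sphere on which $u$ is far below its peak value. The pigeonhole principle provides one.

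\begin{pro}\label{pro:mass}
There are $C,\alpha>0$, depending only on $n,a,b$, with the following property. If $u$ solves \eqref{eq} in $B_r(z)$ and $e^u\le4^ne^{u(z)}$ there, then
\begin{equation}\label{mass}
 \int_{B_r(z)}he^u\ge\M-C\osc_{B_r(z)}h-C\Big(\frac\mu r\Big)^\alpha,\qquad\hbox{where }\mu:=e^{-u(z)/n}.
\end{equation}
\end{pro}

\begin{proof}
Set $U(y):=u(z+\mu y)-u(z)$, $H(y):=h(z+\mu y)$ and $\rho:=r/\mu$. Then
$$
 -\Delta_nU=He^U\ \hbox{ and }\ U\le n\log4\ \hbox{ in }B_\rho,\qquad U(0)=0,
$$
and the left-hand side of \eqref{mass} equals $\int_{B_\rho}He^U$. We may assume that this integral is at most $\M$ and that $\rho\ge8$, since otherwise \eqref{mass} is trivial for large $C$.

The annuli $\{2j-1<|y|<2j+1\}$, with integers $1\le j\le\rho/2-1$, are disjoint, and there are at least $\rho/4$ of them. Fix one on which the integral of $He^U$ is at most $4\M/\rho$, and let $|y|=2j$. Applying \eqref{harnack} to $n\log4-U$ in $B_2(y)\subset B_\rho$ gives $U\ge C_HU(y)-C$ in $B_1(y)$. Therefore
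$$
 e^{C_HU(y)}\le C\int_{B_1(y)}He^U\le\frac C\rho .
$$
So $e^{U/n}\le C\rho^{-\alpha}$ on the boundary of $G:=B_{2j}$, with $\alpha:=1/(nC_H)$. Since $\max_{\overline G}U\ge0$, Lemma~\ref{lm:level}(c) and Bernoulli's inequality give
$$
 \M-C\rho^{-\alpha}\le\big(\sup_GH\big)\int_Ge^U\le\int_GHe^U+\frac\M a\osc_GH ,
$$
and \eqref{mass} follows.
\end{proof}

\section{Proof of the optimal $\sup+\inf$ inequality}\label{sec:supinf}

\begin{proof}[Proof of Theorem~\ref{thm:supinf}]
Let $x_0\in K$ and $R:=\min\{1,\frac13{\rm dist}(K,\partial\Omega)\}$. The function $u(x_0+Rx)+n\log R$ solves \eqref{eq} in $B_3$ with the weight $h(x_0+Rx)$, which is still in $\Lambda^{\rm Log}_{a,b}$. It is thus enough to prove that a solution in $B_3$ satisfies
\begin{equation}\label{local}
 u(0)+(n-1)\inf_{B_2}u\le C=C(n,a,b).
\end{equation}
We may assume $u(0)\ge n\log4$, since the left-hand side is at most $nu(0)$.

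\medskip

{\bf Step 1: choice of the point.} Let $z\in B_1$ maximize $(1-|x|)^{2n}e^{u(x)}$ over $\overline{B_1}$, and set
$$
 d:=1-|z|,\qquad \mu:=e^{-u(z)/n},\qquad L:=\log\frac1\mu=\frac{u(z)}n .
$$
From $d^{2n}e^{u(z)}\ge e^{u(0)}\ge4^n$ we get $u(z)\ge u(0)$ and $2\sqrt\mu\le d\le1$. In the ball $B:=B_{\sqrt\mu}(z)$ we have $1-|x|\ge d/2$, so $e^u\le4^ne^{u(z)}$ there. Moreover $\osc_Bh\le4b/L$. By Proposition~\ref{pro:mass},
\begin{equation}\label{massL}
 \int_{B_r(z)}he^u\ge\M-\frac CL-C\Big(\frac\mu r\Big)^\alpha\qquad\hbox{for }0<r\le\sqrt\mu .
\end{equation}

\medskip

{\bf Step 2: the test function.} We apply \eqref{picone} in $B_2$ with
$$
 v:=u-\inf_{B_2}u+1,\qquad \varphi(x):=\min\Big\{L,\ \log^+\frac1{|x-z|}\Big\}.
$$
We have $\int|\nabla\varphi|^n=\sigma L$, and in $B$ we have $v\le D:=nL-\inf_{B_2}u+1+n\log4$. Since $he^u\ge0$, it follows that
\begin{equation}\label{up}
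 \int_Bhe^u\varphi^n\le\sigma LD^{n-1}.
\end{equation}

For $0<\tau<L$, the set $B\cap\{\varphi>\tau\}$ is the ball $B_r(z)$ with $r=\min\{e^{-\tau},\sqrt\mu\}$. For this radius,
$$
 \Big(\frac\mu r\Big)^\alpha\le e^{-\alpha(L-\tau)}+e^{-\alpha L/2}\le e^{-\alpha(L-\tau)}+\frac CL .
$$
The layer cake formula and \eqref{massL} then give
\begin{equation}\label{low}
 \int_Bhe^u\varphi^n\ge\int_0^Ln\tau^{n-1}\Big(\M-\frac CL-Ce^{-\alpha(L-\tau)}\Big)d\tau\ge\M L^n-CL^{n-1}.
\end{equation}

As $\M=\sigma\gamma^{n-1}$, estimates \eqref{up} and \eqref{low} yield $(D/(\gamma L))^{n-1}\ge1-C/L$. Since $t\ge t^{n-1}$ on $[0,1]$, this implies $D\ge\gamma L-C$. In other words,
$$
 \inf_{B_2}u\le(n-\gamma)L+C=-\frac{u(z)}{n-1}+C\le-\frac{u(0)}{n-1}+C,
$$
which is \eqref{local}.
\end{proof}

\section{Asymptotic profile of a blow-up sequence}\label{sec:profile}

In this section $u_k$ is as in Theorem~\ref{thm:profile}, and all constants are independent of $k$. It suffices to consider large $k$. Then $B_1(p)\subset B_{5/4}(x_k)$ and $\overline{B_{15/8}(x_k)}\subset B_2(p)$, and we work with
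$$
 u(x):=u_k\big(x_k+\tfrac54x\big),\qquad h(x):=\big(\tfrac54\big)^nh_k\big(x_k+\tfrac54x\big),\qquad\mu:=\mu_k,\qquad L:=\log\frac1\mu\to\infty ,
$$
omitting the index $k$. We still call $\Omega$ the transformed domain, whose volume is independent of $k$. Equation \eqref{eq}, with new constants $a,b$, and the bounds \eqref{hyp} remain valid. Moreover $\overline{B_{3/2}}\subset\Omega$, and
\begin{equation}\label{setup}
 u\le u(0)=nL\ \hbox{ in }\overline{B_{3/2}},\qquad u\le C_\varepsilon\ \hbox{ in }\{\varepsilon\le|x|\le\tfrac32\}\ \hbox{ for each }\varepsilon>0 .
\end{equation}
In view of \eqref{bubble}, what we have to prove is
\begin{equation}\label{goal}
 \Big|u(x)-nL+\gamma\log^+\frac{|x|}\mu\Big|\le C\qquad\hbox{in }B_1 .
\end{equation}
We use the notation
$$
 m(r):=\int_{B_r}he^u,\qquad m:=m(1),\qquad\beta:=\Big(\frac m\sigma\Big)^{\frac1{n-1}},\qquad s:=\max_{\partial B_1}u,
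$$
$$
 \ell(r):=\min_{\overline{B_r}}u,\qquad Q(r):=\max_{r/2\le|x|\le3r/2}|x|^ne^{u(x)} .
$$
Note that $m$, $\beta$ and $Q(1)$ are bounded. By the comparison principle, $\ell(r)=\min_{\partial B_r}u$ and $\inf_\Omega u=\min_{\partial\Omega}u$. Comparing $u$ on annuli with the $n$-harmonic functions $c+c'\log|x|$ shows that $\ell$ is a concave function of $\log r$. Finally, Lemma~\ref{lm:level}(b) with $G=B_1$ gives
\begin{equation}\label{ell}
 \ell(r)\le s+\beta\log\frac1r\qquad\hbox{for }0<r\le1 .
\end{equation}

\subsection{Oscillation estimates}

\begin{lm}\label{lm:osc}
We have
\begin{equation}\label{s}
 s\le\inf_\Omega u+C,\qquad s\le-\frac n{n-1}L+C,
\end{equation}
\begin{equation}\label{pointwise}
 u(x)\le s+\beta\log\frac1{|x|}+C\big(1+Q(|x|)\big)\qquad\hbox{for }0<|x|\le1 .
\end{equation}
\end{lm}

\begin{proof}
Lemma~\ref{lm:level}(b) with $G=\Omega$, together with \eqref{hyp}, gives
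\begin{equation}\label{ell1}
 \ell(1)\le\max_{\partial\Omega}u+C\le\inf_\Omega u+C .
\end{equation}
By concavity, $\ell(r)-\ell(3r/2)\le\ell(1)-\ell(3/2)\le C$ for all $r\le1$. The function $w:=u-\ell(3r/2)$ is therefore nonnegative in $B_{3r/2}$, with $\min_{\partial B_r}w\le C$. Also $r^n|\Delta_nw|\le CQ(r)$ in $\{r/2<|x|<3r/2\}$. We apply \eqref{harnack} along a chain of boundedly many balls of radius $r/4$ centered on $\partial B_r$, and obtain
$$
 \max_{\partial B_r}u\le\ell(r)+C\big(1+Q(r)\big).
$$
With \eqref{ell}, this proves \eqref{pointwise}. With $r=1$ and \eqref{ell1}, it proves the first inequality in \eqref{s}.

Since $t|\log t|\le1$ on $(0,1)$, the Lipschitz weight $h$ belongs to $\Lambda^{\rm Log}_{a,b}$ on $B_{3/2}$ after enlarging $b$. Theorem~\ref{thm:supinf} in $B_{3/2}$ gives $nL+(n-1)\inf_\Omega u\le C$, and the second inequality in \eqref{s} follows.
\end{proof}

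\subsection{Upper bound for the mass}

The Pohozaev identity reads
\begin{equation}\label{poh}
 r\int_{\partial B_r}\Big\{|\nabla u|^{n-2}(\partial_\nu u)^2-\frac{|\nabla u|^n}n\Big\}=\int_{B_r}\big(nh+\langle x,\nabla h\rangle\big)e^u-r\int_{\partial B_r}he^u .
\end{equation}
It is valid for $C^1$ weak solutions, see \cite{DMS}. Indeed, with $f:=he^u$ frozen, $u$ minimizes the convex functional $\int(\frac1n|\nabla w|^n-fw)$ under compactly supported perturbations. One differentiates at $t=0$ along $w(x)=u(x+t\eta(|x|)x)$, lets $\eta$ tend to the indicator function of $[0,r]$, and integrates $\int_{B_r}h\langle x,\nabla e^u\rangle$ by parts.

Fix $\theta\in(0,1]$ such that $\theta\beta\le1$ for all $k$.

\begin{lm}\label{lm:poh}
Let $\mu^\theta\le r\le\frac12$, and assume $|x|^ne^u\le A$ in $\{r/2\le|x|\le3/2\}$. Then
$$
 \beta\le\gamma+\frac C{\log(1/r)},
$$
where $C$ depends on $A$ but not on $r$ or $k$.
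\end{lm}

\begin{proof}
By \eqref{pointwise}, in $B_1\setminus B_r$ we have $u\le t:=s+\beta\log\frac1r+C$. By \eqref{s} and the choice of $\theta$, we have $t\le-\frac L{n-1}+C$. Hence
\begin{equation}\label{tail}
 \big(m-m(r)\big)\log\frac1r\le CLe^{-\frac L{n-1}}\le C .
\end{equation}
We now estimate $I:=\int_{B_1\setminus B_r}|\nabla u|^n$ from both sides.

\medskip

{\bf Upper bound.} The function $w:=(s-u)_+$ is bounded by \eqref{s}. Take a cut-off $\eta\ge0$ supported in $B_{3/2}$ and equal to $1$ on $B_1$. Testing the equation with $\eta^nw\ge0$ and using H\"older's inequality gives $\|\eta\nabla w\|_{L^n}\le n\|w\nabla\eta\|_{L^n}\le C$. So the region $\{u<s\}$ contributes at most $C$ to $I$. Since $\nabla u=0$ a.e. on each level set, Lemma~\ref{lm:level}(a) with $G=B_1$ yields
\begin{equation}\label{Iup}
 I\le m(t-s)+C\le m\beta\log\frac1r+C .
\end{equation}

\medskip

{\bf Lower bound.} Let $r\le\rho\le1$ and $\psi:=\beta/\rho$. From $(\partial_\nu u+\psi)^2\ge0$ and Young's inequality $\psi^2|\nabla u|^{n-2}\le\frac2n\psi^n+\frac{n-2}n|\nabla u|^n$, we get on $\partial B_\rho$
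$$
 |\nabla u|^{n-2}(\partial_\nu u)^2-\frac{|\nabla u|^n}n\ge-2\psi|\nabla u|^{n-2}\partial_\nu u-\frac2n\psi^n-\frac{n-1}n|\nabla u|^n .
$$
We integrate this over $\partial B_\rho$, using $-\int_{\partial B_\rho}|\nabla u|^{n-2}\partial_\nu u=m(\rho)$ and $\sigma\beta^n=m\beta$. By \eqref{hyp}, the right-hand side of \eqref{poh} at radius $\rho$ is at most $nm(\rho)+C\rho$. Thus
$$
 \frac{n-1}n\,\rho\int_{\partial B_\rho}|\nabla u|^n\ge(2\beta-n)m(\rho)-\frac2nm\beta-C\rho .
$$
Since $0\le m-m(\rho)\le m-m(r)$, it follows that
$$
 \rho\int_{\partial B_\rho}|\nabla u|^n\ge m(2\beta-\gamma)-C\big(m-m(r)\big)-C\rho .
$$
Integrating against $d\rho/\rho$ over $(r,1)$ and using \eqref{tail}, we obtain
\begin{equation}\label{Ilow}
 I\ge m(2\beta-\gamma)\log\frac1r-C .
\end{equation}

Together, \eqref{Iup} and \eqref{Ilow} give $m(\beta-\gamma)\log\frac1r\le C$. This proves the lemma, because $m>\M$ whenever $\beta>\gamma$.
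\end{proof}

We apply the lemma twice: with $r$ fixed, to exclude a second peak, and then with $r=\mu^\theta$.

\begin{pro}\label{pro:single}
We have $|x|^ne^u\le C$ in $\overline{B_{3/2}}$, and $\beta\le\gamma+C/L$.
\end{pro}

\begin{proof}
Fix $r\in(0,\frac12]$. By \eqref{setup}, \eqref{s} and \eqref{pointwise}, $u\to-\infty$ uniformly in $\{r/2\le|x|\le1\}$. So for large $k$ Lemma~\ref{lm:poh} applies with $A=1+\sup_kQ(1)$, which does not depend on $r$. Letting $k\to\infty$ and then $r\to0$ gives $\limsup\beta\le\gamma$, that is,
\begin{equation}\label{onemass}
 \limsup_{k\to\infty}m\le\M .
\end{equation}

Let $z$ maximize $|x|^ne^{u(x)}$ over $\overline{B_{3/2}}$, and suppose that $|z|^ne^{u(z)}\to\infty$ along a subsequence. By \eqref{setup}, $z\to0$ and $|z|^ne^{u(0)}\to\infty$. The balls $B_{|z|/2}(0)$ and $B_{|z|/2}(z)$ are disjoint and lie in $B_1$. We have $u\le u(0)$ in the first and $e^u\le2^ne^{u(z)}$ in the second, and the oscillation of $h$ on both tends to zero. By Proposition~\ref{pro:mass}, each of them carries a mass at least $\M-o(1)$. This contradicts \eqref{onemass} and proves the first claim.

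The second claim now follows from Lemma~\ref{lm:poh} with $r=\mu^\theta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Applying \eqref{harnack} to $u(0)-u\ge0$ in $B_{2\mu}$, where $\mu^nhe^u\le b$, gives
$$
 nL-C\le u\le nL\qquad\hbox{in }\overline{B_\mu}.
$$
This is \eqref{goal} for $|x|\le\mu$.

Let $\mu\le|x|\le1$. By \eqref{pointwise}, \eqref{s} and Proposition~\ref{pro:single},
$$
 u(x)\le-\frac n{n-1}L+\gamma\log\frac1{|x|}+C=nL-\gamma\log\frac{|x|}\mu+C .
$$
For the opposite inequality, \eqref{s}, \eqref{ell} with $r=\mu$, and Proposition~\ref{pro:single} give
$$
 \ell(1)\ge s-C\ge\ell(\mu)-\beta L-C\ge nL-\gamma L-C .
$$
So the function $\ell(r)+\gamma\log(r/\mu)$ is at least $nL-C$ at both $r=\mu$ and $r=1$. Being concave in $\log r$, it is at least $nL-C$ on all of $[\mu,1]$. Since $u(x)\ge\ell(|x|)$, this completes the proof of \eqref{goal}.
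\end{proof}

\end{document}
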